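\documentclass[10pt,a4paper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\allowdisplaybreaks

\title{\large\bf Spectral Tail Process Estimators with Random Thresholds:\\ A Proof without Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bfseries Abstract\ }
Drees and Kne\v{z}evi\'c [Extremes 23: 465--491, 2020] showed that the forward and backward estimators of a spectral tail process keep their Gaussian limit when the threshold is chosen from the data. Their proof rests on a bound for the random entropy of a two-parameter class of cluster functionals. We give an elementary proof that needs no entropy, chaining or Vapnik--Chervonenkis theory. By Jensen's inequality, each cluster of extremes may be replaced with one of its members, drawn at random, and two applications of L\'evy's inequality then give the required maximal inequality. Two of the three original assumptions on the clusters turn out to be unnecessary.\vspace{1ex}

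\noindent
{\bfseries Keywords\ }
Clusters of extremes $\cdot$ Maximal inequality $\cdot$ Random threshold $\cdot$ Regular variation $\cdot$ Spectral tail process\vspace{1ex}

\noindent
{\bfseries Mathematics Subject Classification (2020)\ } 62G32 $\cdot$ 62M10 $\cdot$ 60F17

\section{Introduction}
\label{sec:intro}

Large values of a heavy-tailed time series often arrive in clusters. The spectral tail process describes the shape of these clusters, and it is estimated from the observations surrounding the exceedances over a high threshold. Since the marginal distribution is unknown, this threshold usually has to be taken from the sample as well.

Let $(X_t)_{t\in\Z}$ be a non-negative stationary time series that is regularly varying with index $\alpha>0$. By \citet[Theorems 2.1 and 3.1]{BS09}, this means that, as $u\to\infty$, the conditional law of $(X_t/u)_{t\in\Z}$ given $X_0>u$ converges in finite-dimensional distributions to the law of a tail process $Y_t=Y_0\Theta_t$, $t\in\Z$. Here $P\{Y_0>y\}=y^{-\alpha}$ for $y\geqslant1$, and $Y_0$ is independent of the spectral tail process $(\Theta_t)_{t\in\Z}$. Their time change formula contains the identity
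\begin{equation}\label{eq:tcf}
P\{\Theta_k>0,\ \Theta_{k+t}/\Theta_k\in B\}=E\big[\Theta_{-k}^{\alpha}\1\{\Theta_t\in B\}\big]
\end{equation}
for all $k,t\in\Z$ and Borel sets $B$.

\citet{DSW15} and \citet{DDSW18} studied two estimators of the cdf $F^{(\Theta_t)}$ of $\Theta_t$. For a threshold $u$ and $x\geqslant0$, the forward and the backward estimator are
\begin{align*}
\hat F_{n,u}^{(f,\Theta_t)}(x)&:=\frac{\sum_{i=1}^n\1\{X_{i+t}/X_i\leqslant x,\ X_i>u\}}{\sum_{i=1}^n\1\{X_i>u\}},\\
\hat F_{n,u}^{(b,\Theta_t)}(x)&:=1-\frac{\sum_{i=1}^n(X_{i-t}/X_i)^{\hat\alpha_{n,u}}\1\{X_i/X_{i-t}>x,\ X_i>u\}}{\sum_{i=1}^n\1\{X_i>u\}},
\end{align*}
where $\hat\alpha_{n,u}:=\sum_{i=1}^n\1\{X_i>u\}\big/\sum_{i=1}^n\log^+(X_i/u)$ is the Hill-type estimator. Both papers prove functional central limit theorems for deterministic thresholds $u_n$. \citet[Theorem 2.1]{DK20} obtained the same limit for every random threshold $\hat u_n$ such that $\hat u_n/u_n\to1$ in probability.

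A random threshold forces one to control an empirical process uniformly in two parameters, the argument $x$ and the threshold. The index functions are then no longer linearly ordered. For this reason \citet{KSW19}, who considered the forward estimator with an order statistic as threshold, proved only finite-dimensional convergence. \citet{DK20} overcame the obstacle by checking the random entropy condition of \citet{DR10}. They bound the Vapnik--Chervonenkis index for clusters of a given size, discard the clusters above a random size, and control that size by a third moment. The last step requires an assumption on triple exceedances. Later, \citet{DJN21} treated multi-parameter families of sets under assumptions on pairs of exceedances, but for a different estimator and a deterministic threshold. Their proof also goes through an abstract uniform limit theorem, due to \citet{DN21}.

Our purpose is to prove the theorem of Drees and Kne\v{z}evi\'c without this machinery. The number of points of a cluster that lie in a set $A$ equals the size of the cluster times the probability that a randomly drawn member lies in $A$. By Jensen's inequality, moving the whole mass of each cluster to this one member can only increase the moments of the supremum of the centered process. What remains is a weighted empirical process of independent points in the plane, indexed by quadrants. After symmetrization, L\'evy's inequality removes its two parameters one after the other. The resulting bound, Lemma \ref{lem:max}, yields both tightness in $x$ and the negligibility of a change of threshold.

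The ingredients have a history. Drawing one observation per cluster is known in biostatistics as within-cluster resampling \citep{HSW01} or multiple outputation \citep{FPL03}, where it is a method of estimation. Applying a maximal inequality to one coordinate at a time goes back at least to \citet{W69}. Moment bounds for block sums are a familiar route to tightness of the univariate tail empirical process; see \citet{R09}. Our treatment of the finite-dimensional distributions and the final linearization follow the usual pattern of \citet{DSW15} and \citet{KSW19}, and the parametrization by a threshold factor is that of \citet{DK20}. We give these steps in full and use no result from those three papers.

Section \ref{sec:asymp} states the conditions and the theorem. The Appendix contains the proof.

\section{Asymptotic results}
\label{sec:asymp}

We work in the setting of \citet[Section 2]{DK20} and largely keep their notation. Fix a maximal lag $\tilde t\in\N$ and numbers $\eps\in(0,1)$, $x_0\geqslant0$ and $y_0\in[x_0,\infty)\cap(0,\infty)$. From now on, lags $t$ satisfy $1\leqslant|t|\leqslant\tilde t$. Let $u_n$ be deterministic thresholds, put $v_n:=P\{X_0>u_n\}$, and suppose that the random thresholds $\hat u_n$ satisfy
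\begin{equation}\label{eq:Sn}
S_n:=\hat u_n/u_n\to1\quad\text{in probability.}
\end{equation}
The estimators are built from the vectors
\[
X_{n,i}:=u_n^{-1}(X_{i-\tilde t},\dots,X_{i+\tilde t})\1\{X_i>(1-\eps)u_n\}
\]
and the following functions of $z=(z_{-\tilde t},\dots,z_{\tilde t})\in[0,\infty)^{2\tilde t+1}$, where $s\geqslant1-\eps$:
\begin{align*}
\phi_{0,s}(z)&:=\log^+(z_0/s), &
\phi^t_{2,x,s}(z)&:=\1\{z_t/z_0>x,\ z_0>s\},\\
\phi_{1,s}(z)&:=\1\{z_0>s\}, &
\phi^t_{3,y,s}(z)&:=(z_{-t}/z_0)^\alpha\,\1\{z_0/z_{-t}>y,\ z_{-t}>0,\ z_0>s\}.
\end{align*}
We write $\phi_{\lambda,s}$ for any one of them. The label $\lambda$ runs through the set $\Lambda$ that consists of $0$, $1$, all $(2,t,x)$ with $x\geqslant x_0$ and all $(3,t,y)$ with $y\geqslant y_0$. With $\bar F^{(\Theta_t)}:=1-F^{(\Theta_t)}$, the corresponding target values are
\[
\theta_0:=1/\alpha,\qquad\theta_1:=1,\qquad\theta_{(2,t,x)}:=\bar F^{(\Theta_t)}(x),\qquad\theta_{(3,t,y)}:=\bar F^{(\Theta_t)}(y).
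\]
All $\phi_{\lambda,s}$ are bounded by a fixed multiple of
\[
\psi(z):=\max\big\{1,\log\big(z_0/(1-\eps)\big)\big\}\,\1\{z_0>1-\eps\}.
\]
Serial dependence is measured by
\begin{align*}
\beta_{n,k}&:=\sup_{1\leqslant l\leqslant n-k-1}E\Big[\sup_{B\in\mathcal B_{n,l+k+1}^n}\big|P(B\mid\mathcal B_{n,1}^l)-P(B)\big|\Big],\\
\tau_n(L)&:=\frac1{v_n}\sum_{k=L+1}^{r_n}E\big[\psi(X_{n,0})\psi(X_{n,k})\big],
\end{align*}
where $\mathcal B_{n,i}^j:=\sigma(X_{n,i},\dots,X_{n,j})$ and $r_n$ is the block length from condition (B) below. The conditions are as follows.
\begin{description}
\item[(A($x_0$))] For every lag $t$, the function $F^{(\Theta_t)}$ is continuous on $[x_0,\infty)$.
\item[(B)] There are integers $l_n\to\infty$ and $r_n$ with $l_n=o(r_n)$, $r_n=o((nv_n)^{1/2})$, $r_nv_n\to0$ and $\beta_{n,l_n}n/r_n\to0$.
\item[(C$^*$)] $\lim_{L\to\infty}\limsup_{n\to\infty}\tau_n(L)=0$.
\item[(D)] For every sequence $s_n\to1$,
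\[
\sup_{\lambda\in\Lambda}\big|E[\phi_{\lambda,s_n}(X_{n,0})\mid X_0>s_nu_n]-\theta_\lambda\big|=o\big((nv_n)^{-1/2}\big).
\]
\end{description}

Conditions (A($x_0$)) and (B) are those of \citet{DK20}, and (D) collects their three bias conditions in one formula. Their condition (C) has three parts. The first asks for bounds
$b_n(k)\geqslant E[\psi(X_{n,0})\psi(X_{n,k})\mid X_0>(1-\eps)u_n]$
with limits $b_\infty(k)$ such that $\sum_{k=1}^{r_n}b_n(k)\to\sum_{k=1}^\infty b_\infty(k)<\infty$. It implies (C$^*$), because regular variation then gives
\[
\limsup_{n\to\infty}\tau_n(L)\leqslant(1-\eps)^{-\alpha}\sum_{k>L}b_\infty(k).
\]
The other two parts concern triple exceedances and moments of order $1+\delta$ of products of log-excesses. We need neither, so the following statement contains their Theorem 2.1.

\begin{Thm}\label{thm:main}
Let $(X_t)_{t\in\Z}$ be non-negative, stationary and regularly varying. Under \eqref{eq:Sn}, (A($x_0$)), (B), (C$^*$) and (D),
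\begin{multline}\label{eq:main}
(nv_n)^{1/2}
\begin{pmatrix}
\big(\hat F_{n,\hat u_n}^{(f,\Theta_t)}(x)-F^{(\Theta_t)}(x)\big)_{x\geqslant x_0}\\[0.5ex]
\big(\hat F_{n,\hat u_n}^{(b,\Theta_t)}(y)-F^{(\Theta_t)}(y)\big)_{y\geqslant y_0}
\end{pmatrix}_{1\leqslant|t|\leqslant\tilde t}\\
\rightsquigarrow
\begin{pmatrix}
\big(Z(\phi^t_{2,x,1})-\bar F^{(\Theta_t)}(x)Z(\phi_{1,1})\big)_{x\geqslant x_0}\\[0.5ex]
\big(Z(\phi^t_{3,y,1})-\bar F^{(\Theta_t)}(y)Z(\phi_{1,1})+Z^t_\alpha(y)\big)_{y\geqslant y_0}
\end{pmatrix}_{1\leqslant|t|\leqslant\tilde t},
\end{multline}
where $\rightsquigarrow$ is weak convergence with respect to the supremum norm,
\[
Z^t_\alpha(y):=\big(\alpha^2Z(\phi_{0,1})-\alpha Z(\phi_{1,1})\big)\,E\big[(\log\Theta_t)\1\{\Theta_t>y\}\big],
\]
and $Z$ is a centered Gaussian process. With $\bar Y_k:=(Y_{k-\tilde t},\dots,Y_{k+\tilde t})$, its covariance function is
\begin{equation}\label{eq:cov}
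c(f,g):=E[f(\bar Y_0)g(\bar Y_0)]+\sum_{k=1}^\infty E\big[f(\bar Y_0)g(\bar Y_k)+f(\bar Y_k)g(\bar Y_0)\big].
\end{equation}
\end{Thm}

The proof expands the left-hand side of \eqref{eq:main}, and the leading term does not involve $\hat u_n$. Hence the estimators with thresholds $\hat u_n$ and $u_n$ differ by $o_P((nv_n)^{-1/2})$, uniformly in their arguments.

\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{Thm}{0}
\renewcommand{\thesection}{\Alph{section}}

Besides \eqref{eq:tcf} and Lindeberg's central limit theorem, we use four standard facts.
\begin{description}
\item[(F1)] Let $\xi_1,\dots,\xi_m$ be independent bounded random vectors in a finite-dimensional normed space. Let $e_1,\dots,e_m$ be independent symmetric random signs, independent of the $\xi_j$. The symmetrization inequality and L\'evy's inequality \citep[Lemma 6.3 and Proposition 2.3]{LT91} give
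\[
E\Big\|\sum_{j\leqslant m}(\xi_j-E\xi_j)\Big\|^4\leqslant16\,E\Big\|\sum_{j\leqslant m}e_j\xi_j\Big\|^4,
\qquad
E\max_{k\leqslant m}\Big\|\sum_{j\leqslant k}e_j\xi_j\Big\|^4\leqslant2\,E\Big\|\sum_{j\leqslant m}e_j\xi_j\Big\|^4.
\]
\item[(F2)] If $m$ stretches of $(X_{n,i})_{1\leqslant i\leqslant n}$ are separated by gaps of at least $l$ indices, their joint law is within total variation distance $m\beta_{n,l}$ of the product of their laws \citep{E84}.
\item[(F3)] Processes on $\Lambda$ with bounded paths converge weakly in $\ell^\infty(\Lambda)$ to a tight limit if their finite-dimensional distributions converge and the following holds. For every $\eta>0$ there is a finite partition of $\Lambda$ such that the largest oscillation within a cell exceeds $\eta$ with outer probability at most $\eta+o(1)$ \citep[Theorems 1.5.4 and 1.5.6]{VW96}.
\item[(F4)] As $u\to\infty$, the ratio $P\{X_0>su\}/P\{X_0>u\}$ tends to $s^{-\alpha}$ locally uniformly in $s>0$. For large $u$ it is at most $2s^{-\alpha/2}$ for all $s\geqslant1$ \citep[Theorems 1.5.2 and 1.5.6]{BGT87}.
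\end{description}

The first lemma takes the place of the entropy calculation. Inequalities between vectors are meant componentwise. Nothing is assumed about the dependence within a row.

\begin{Lem}\label{lem:max}
Let $(V_{j,i},Q_{j,i})_{1\leqslant i\leqslant h}$, $1\leqslant j\leqslant m$, be iid rows of weights $V_{j,i}\in[0,1]$ and points $Q_{j,i}\in\R^2$. Put
\[
T(a):=\sum_{j=1}^m\sum_{i=1}^hV_{j,i}\1\{Q_{j,i}>a\},\qquad W_j:=\sum_{i=1}^hV_{j,i},\qquad\sigma^2:=mE[W_1^2].
\]
Then
\[
E\sup_{a\in\R^2}|T(a)-ET(a)|^4\leqslant192\,(\sigma^4+h^2\sigma^2).
\]
\end{Lem}

\begin{proof}
Both $T$ and $ET$ are continuous from above. By monotone convergence, we may therefore restrict $a=(a_1,a_2)$ to a finite grid $G\times G$.

Given the rows, draw independent indices $I_j$, where $I_j=i$ with probability $V_{j,i}/W_j$ (and $I_j=1$ if $W_j=0$). Put $R_j:=Q_{j,I_j}$. The pairs $(W_j,R_j)$ are iid, and $T(a)$ is the conditional expectation of
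\[
\tilde T(a):=\sum_{j=1}^mW_j\1\{R_j>a\}
\]
given the rows. Jensen's inequality and symmetrization yield
\[
E\max_a|T(a)-ET(a)|^4\leqslant E\max_a|\tilde T(a)-E\tilde T(a)|^4\leqslant16\,E\max_a\Big|\sum_je_jW_j\1\{R_j>a\}\Big|^4.
\]

Condition on the pairs $(W_j,R_j)$ and sort them by decreasing first coordinate $R_j^{(1)}$. For each $a_1$, the last sum, viewed as a vector indexed by $a_2$, is then a partial sum of the vectors $e_jW_j(\1\{R_j^{(2)}>a_2\})_{a_2\in G}$. Apply L\'evy's inequality with the maximum norm, then sort by $R_j^{(2)}$ and apply it again. This gives
\[
E\max_a\Big|\sum_je_jW_j\1\{R_j>a\}\Big|^4
\leqslant2\,E\max_{a_2}\Big|\sum_je_jW_j\1\{R_j^{(2)}>a_2\}\Big|^4
\leqslant4\,E\Big(\sum_je_jW_j\Big)^4.
\]
Finally, $E(\sum_je_jW_j)^4\leqslant3E(\sum_jW_j^2)^2\leqslant3(\sigma^4+mE[W_1^4])$, and $W_1\leqslant h$.
\end{proof}

From here on the conditions of Theorem \ref{thm:main} are in force, and all functions of $z$ are measurable. Write
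\[
\mu_n(g):=\frac{E[g(X_{n,0})]}{v_n},\qquad
Z_n(g):=(nv_n)^{-1/2}\sum_{i=1}^n\big(g(X_{n,i})-E[g(X_{n,i})]\big).
\]
By (F4), $P\{X_0>(1-\eps)u_n\}=O(v_n)$, and conditionally on this event $\psi(X_{n,0})$ has an exponentially decaying tail, uniformly for large $n$. Hence $\mu_n(\psi^p)=O(1)$ for every $p>0$.

\begin{Lem}\label{lem:second}
For $|g|\leqslant\psi$, $1\leqslant h\leqslant r_n$ and $L\in\N$,
\[
\frac1{hv_n}E\Big(\sum_{i=1}^hg(X_{n,i})\Big)^2\leqslant(2L+1)\mu_n(g^2)+2\tau_n(L).
\]
For large $n$, the left-hand side is thus bounded by a constant $C_0$ not depending on $g$ or $h$. It tends to $0$, uniformly in $h$, if $g=g_n$ with $\mu_n(g_n^2)\to0$.
\end{Lem}

\begin{proof}
Expand the square and use stationarity. Bound the terms with lag at most $L$ by the Cauchy--Schwarz inequality and the others by means of $|g|\leqslant\psi$. The two consequences follow from (C$^*$).
\end{proof}

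Cut $\{1,\dots,n\}$ into $m_n:=\lfloor n/r_n\rfloor$ intervals of length $r_n$ and a shorter remainder. Split each interval into a long block of length $r_n-l_n$ followed by a short block of length $l_n$. Let $Z_n'$ and $Z_n''$ be the contributions of the long and of the short blocks to $Z_n$. The sum of $\psi(X_{n,i})$ over the remainder has mean $O(r_nv_n)=o(1)$, so
\begin{equation}\label{eq:split}
Z_n(g)=Z_n'(g)+Z_n''(g)+o_P(1)\quad\text{uniformly over }|g|\leqslant\psi.
\end{equation}
Moreover, $m_n\beta_{n,l_n}\to0$. By (F2), we may thus take the blocks to be iid whenever we study $Z_n'$ or $Z_n''$ on its own, as this changes probabilities by $o(1)$ only.

The next lemma shows that $Z_n$ is small on pieces of small mass, simultaneously for any number of pieces. For a fixed real function $q$ of $z$ and a weight function $w\geqslant0$, put
\[
\|Z_n\|_w:=\sup_{x,s\in\R}\big|Z_n\big(w\,\1\{q>x,\ z_0>s\}\big)\big|.
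\]

\begin{Lem}\label{lem:small}
For every $\eta>0$ there is a $\delta>0$ with the following property. If $K\in\N$ and the functions $w_{n,1},\dots,w_{n,K}\geqslant0$ satisfy $\sum_kw_{n,k}\leqslant\phi_{1,1-\eps}$ and $\limsup_n\max_k\mu_n(w_{n,k})\leqslant\delta$, then
\[
\limsup_{n\to\infty}P\Big\{\max_{k\leqslant K}\|Z_n\|_{w_{n,k}}>\eta\Big\}\leqslant\eta.
\]
\end{Lem}

\begin{proof}
Let $\sigma_{n,k}^2:=(r_nv_n)^{-1}E\big(\sum_{i=1}^{r_n}w_{n,k}(X_{n,i})\big)^2$. For non-negative numbers, the sum of the squares is at most the square of the sum. Together with Lemma \ref{lem:second} and $w_{n,k}^2\leqslant w_{n,k}$, this gives, for large $n$,
\[
\sum_k\sigma_{n,k}^2\leqslant C_0,\qquad\max_k\sigma_{n,k}^2\leqslant(2L+1)\delta+2\tau_n(L)+o(1).
\]
Take the long blocks to be iid and apply Lemma \ref{lem:max} for each $k$. An observation $X_{n,i}=z$ has weight $w_{n,k}(z)$ and sits at the point $(q(z),z_0)$. Then $h\leqslant r_n$ and $\sigma^2\leqslant nv_n\sigma_{n,k}^2$, so by (B)
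\[
E\max_k\|Z_n'\|_{w_{n,k}}^4\leqslant192\sum_k\sigma_{n,k}^2\Big(\sigma_{n,k}^2+\frac{r_n^2}{nv_n}\Big)
\leqslant192\,C_0\big((2L+1)\delta+2\tau_n(L)\big)+o(1).
\]
The same bound holds for $Z_n''$. By (C$^*$), its upper limit can be made arbitrarily small by choosing first $L$ and then $\delta$. Markov's inequality and \eqref{eq:split} finish the proof.
\end{proof}

We apply this lemma to narrow strips in the $x$-direction and to one narrow strip around the threshold.

\begin{Prop}\label{prop:Z}
\begin{enumerate}
\item[(i)] The processes $(Z_n(\phi_{\lambda,1}))_{\lambda\in\Lambda}$ converge weakly in $\ell^\infty(\Lambda)$ to a tight centered Gaussian process $(Z(\phi_{\lambda,1}))_{\lambda\in\Lambda}$ with covariance function \eqref{eq:cov}.
\item[(ii)] If $\delta_n\downarrow0$, then $\sup_{\lambda\in\Lambda}\sup_{|s-1|\leqslant\delta_n}|Z_n(\phi_{\lambda,s})-Z_n(\phi_{\lambda,1})|=o_P(1)$.
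\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Finite-dimensional distributions.}
Let $g$ be a linear combination of finitely many $\phi_{\lambda,1}$, scaled so that $|g|\leqslant\psi$. By the Cram\'er--Wold device, it suffices to show that $Z_n(g)\rightsquigarrow N(0,c(g,g))$.

The function $g$ vanishes for $z_0\leqslant1$. Its discontinuities lie in $\{z_0=1\}$ and in finitely many sets $\{z_0>1,\,z_t=xz_0\}$ or $\{z_0>1,\,z_0=xz_{-t}\}$ with $x\geqslant x_0$. All of these are null sets for $\bar Y_k$. For the first set this holds because $Y_0$ has a density and is independent of $\Theta_k$. For the others it follows from (A($x_0$)) and \eqref{eq:tcf} with $B=\{x\}$, applied at $k$ and at $k-t$. Given $X_0>u_n$, the product $g(X_{n,0})g(X_{n,k})$ has second moment at most $\mu_n(\psi^4)=O(1)$. The continuous mapping theorem and uniform integrability therefore give\footnote{If (A($x_0$)) is read as allowing an atom at the endpoint $x_0$, only this step needs an addition. Replace the argument $x_0$ in $g$ by some $x>x_0$. By (D), the resulting change $d$ of $g$ satisfies $\limsup_n\mu_n(d^2)=O(\max_t(F^{(\Theta_t)}(x)-F^{(\Theta_t)}(x_0)))$. Apply the Cauchy--Schwarz inequality and let $x\downarrow x_0$.}
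\[
v_n^{-1}E[g(X_{n,0})g(X_{n,k})]\to E[g(\bar Y_0)g(\bar Y_k)],\qquad k\geqslant0.
\]
Let $h:=r_n-l_n$ and $T_n:=\sum_{i=1}^hg(X_{n,i})$. In the sum below, the lags $|k|>L$ contribute at most $2\tau_n(L)$ in absolute value. So (C$^*$) shows that the series $c(g,g)$ converges absolutely and that
\[
\frac{E[T_n^2]}{hv_n}=\sum_{|k|<h}\Big(1-\frac{|k|}h\Big)\frac{E[g(X_{n,0})g(X_{n,|k|})]}{v_n}\to c(g,g).
\]
Since $(ET_n)^2=O(r_n^2v_n^2)=o(hv_n)$ and $m_nh\sim n$, we obtain $m_n\var(T_n)/(nv_n)\to c(g,g)$.

To check Lindeberg's condition, choose $M_n\to\infty$ with $M_nr_n=o((nv_n)^{1/2})$. Put $g_n:=g\1\{|g|>M_n\}$ and $T_n^*:=\sum_{i=1}^hg_n(X_{n,i})$. Then $|T_n-ET_n-T_n^*|\leqslant M_nr_n+|ET_n|=o((nv_n)^{1/2})$. Hence, for $\eta>0$ and large $n$,
\[
E\big[(T_n-ET_n)^2\1\{|T_n-ET_n|>\eta(nv_n)^{1/2}\}\big]\leqslant4E[(T_n^*)^2]=o(r_nv_n),
\]
by Lemma \ref{lem:second} and $\mu_n(g_n^2)\leqslant M_n^{-2}\mu_n(\psi^4)\to0$. Thus $Z_n'(g)\rightsquigarrow N(0,c(g,g))$. For iid short blocks, $\var(Z_n''(g))\leqslant C_0l_n/r_n\to0$. The claim now follows from \eqref{eq:split}.

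\smallskip
\emph{Tightness.}
Fix a lag $t$. Up to a constant factor $\kappa$, both $\phi^t_{2,x,s}$ and $\phi^t_{3,x,s}$ have the form
\[
f_{x,s}:=w\,\1\{q>x,\ z_0>s\}\qquad\text{with }0\leqslant w\leqslant1,
\]
for $x\geqslant a_0$. Indeed, setting $q=0$ where its denominator vanishes, we have
\begin{align*}
f_{x,s}&=\kappa\phi^t_{2,x,s}&&\text{for}\quad q=z_t/z_0,\quad w=1,\quad\kappa=1,\quad a_0=x_0,\\
f_{x,s}&=\kappa\phi^t_{3,x,s}&&\text{for}\quad q=z_0/z_{-t},\quad w=(y_0/\max\{q,y_0\})^\alpha,\quad\kappa=y_0^\alpha,\quad a_0=y_0.
\end{align*}
In both cases $\mu_n(f_{x,1})\to\kappa\bar F^{(\Theta_t)}(x)$ for $x\geqslant a_0$, by (D).

Given $\eta>0$, take $\delta$ from Lemma \ref{lem:small}. By (A($x_0$)) there are $a_0<a_1<\dots<a_K=\infty$ with $\kappa P\{a_{k-1}<\Theta_t\leqslant a_k\}\leqslant\delta$ for all $k$. The lemma thus applies to the weights $w_k:=f_{a_{k-1},1}-f_{a_k,1}$, where $f_{\infty,1}=0$. For $x\in[a_{k-1},a_k)$,
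\[
f_{x,1}-f_{a_k,1}=w_k\1\{q>x,\ z_0>1\}.
\]
So $x\mapsto Z_n(f_{x,1})$ oscillates by at most $2\|Z_n\|_{w_k}$ on this interval. As $\Lambda$ consists of finitely many such families and two further points, (F3) yields (i).

\smallskip
\emph{Change of threshold.}
Put $\tilde w_n:=w\,\1\{1-\delta_n<z_0\leqslant1+\delta_n\}$. By (F4), $\mu_n(\tilde w_n)\to0$, so Lemma \ref{lem:small} with $K=1$ gives $\|Z_n\|_{\tilde w_n}=o_P(1)$. For $x\in\R$ and $|s-1|\leqslant\delta_n$,
\[
f_{x,s}-f_{x,1+\delta_n}=\tilde w_n\1\{q>x,\ z_0>s\},
\]
and therefore $|Z_n(f_{x,s})-Z_n(f_{x,1})|\leqslant2\|Z_n\|_{\tilde w_n}$. This proves (ii) for all $\lambda\neq0$, since $\phi_{1,s}=f_{-1,s}$ in the first case above. Finally, $\phi_{0,s}-\phi_{0,1}=\int_s^1\phi_{1,a}\,a^{-1}\,\mathrm da$, whence
\[
|Z_n(\phi_{0,s})-Z_n(\phi_{0,1})|\leqslant|\log s|\sup_{|a-1|\leqslant\delta_n}|Z_n(\phi_{1,a})|=O(\delta_n)\,O_P(1).\qedhere
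\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Sn} there is a sequence $\delta_n\downarrow0$ with $P\{|S_n-1|\leqslant\delta_n\}\to1$, and we argue on this event. Since (D) holds along every sequence $s_n\to1$, it holds uniformly over $|s-1|\leqslant\delta_n$. Together with (F4), this gives
\[
\mu_n(\phi_{1,s})\to1,\qquad\mu_n(\phi_{\lambda,s}-\theta_\lambda\phi_{1,s})=o\big((nv_n)^{-1/2}\big),
\]
uniformly in these $s$ and in $\lambda$. Define
\[
N_n:=\sum_{i=1}^n\phi_{1,S_n}(X_{n,i}),\qquad
\hat\theta_\lambda:=\frac1{N_n}\sum_{i=1}^n\phi_{\lambda,S_n}(X_{n,i}),\qquad
U_n(\lambda):=Z_n(\phi_{\lambda,1}-\theta_\lambda\phi_{1,1}).
\]
Proposition \ref{prop:Z} shows that $N_n/(nv_n)\to1$ in probability and that, uniformly in $\lambda$,
\begin{align}
(nv_n)^{1/2}(\hat\theta_\lambda-\theta_\lambda)
&=\frac{nv_n}{N_n}\Big[Z_n(\phi_{\lambda,s}-\theta_\lambda\phi_{1,s})+(nv_n)^{1/2}\mu_n(\phi_{\lambda,s}-\theta_\lambda\phi_{1,s})\Big]_{s=S_n}\nonumber\\
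&=U_n(\lambda)+o_P(1).\label{eq:ratio}
\end{align}
This settles the forward estimator, which equals $1-\hat\theta_{(2,t,x)}$. Since $\hat\alpha_{n,\hat u_n}=1/\hat\theta_0$, it also shows that $\Delta_n:=\hat\alpha_{n,\hat u_n}-\alpha$ satisfies
\begin{equation}\label{eq:hill}
(nv_n)^{1/2}\Delta_n=-\alpha^2U_n(0)+o_P(1).
\end{equation}

It remains to account for the estimated exponent in the backward estimator. Fix $t$ and put $q_i:=X_i/X_{i-t}$. With sums over all $1\leqslant i\leqslant n$ such that $X_i>\hat u_n$ and $X_{i-t}>0$, let
\[
G_n(y):=\hat\theta_{(3,t,y)}=\frac1{N_n}\sum_iq_i^{-\alpha}\1\{q_i>y\},\qquad
H_n(y):=\frac1{N_n}\sum_iq_i^{-\alpha}(\log q_i)\1\{q_i>y\}.
\]
These sums have at most $N_n$ terms, and $q^{-a}\log^2q$ is bounded for $q\geqslant y_0$ and $|a-\alpha|\leqslant\alpha/2$. Taylor's formula in the exponent thus gives, uniformly in $y\geqslant y_0$,
\begin{equation}\label{eq:taylor}
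1-\hat F_{n,\hat u_n}^{(b,\Theta_t)}(y)=G_n(y)-\Delta_nH_n(y)+O_P(\Delta_n^2).
\end{equation}
The identity $(\log q)\1\{q>y\}=(\log y)\1\{q>y\}+\int_y^\infty\1\{q>a\}\,a^{-1}\,\mathrm da$ implies
\[
H_n(y)=G_n(y)\log y+\int_y^\infty G_n(a)\,\frac{\mathrm da}a.
\]
The same relation links $H(y):=E[(\log\Theta_t)\1\{\Theta_t>y\}]$ to $\bar F^{(\Theta_t)}$. For $a\geqslant y_0$, both $G_n(a)$ and, by (D), $\bar F^{(\Theta_t)}(a)$ lie in $[0,a^{-\alpha}]$. Hence $H$ is bounded on $[y_0,\infty)$, and
\[
|G_n(a)-\bar F^{(\Theta_t)}(a)|\leqslant a^{-\alpha/2}\sup_{y\geqslant y_0}|G_n(y)-\bar F^{(\Theta_t)}(y)|^{1/2}.
\]
The supremum is $o_P(1)$ by \eqref{eq:ratio}, and so $\sup_{y\geqslant y_0}|H_n(y)-H(y)|=o_P(1)$.

Combining this with \eqref{eq:ratio}--\eqref{eq:taylor}, we obtain, uniformly in $x\geqslant x_0$ and $y\geqslant y_0$,
\begin{align*}
(nv_n)^{1/2}\big(\hat F_{n,\hat u_n}^{(f,\Theta_t)}(x)-F^{(\Theta_t)}(x)\big)&=-U_n(2,t,x)+o_P(1),\\
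(nv_n)^{1/2}\big(\hat F_{n,\hat u_n}^{(b,\Theta_t)}(y)-F^{(\Theta_t)}(y)\big)&=-U_n(3,t,y)-\alpha^2U_n(0)H(y)+o_P(1).
\end{align*}
Jointly over all lags, the leading terms are the image of $(-Z_n(\phi_{\lambda,1}))_{\lambda\in\Lambda}$ under a bounded linear map. The same map sends $(Z(\phi_{\lambda,1}))_{\lambda\in\Lambda}$ to the right-hand side of \eqref{eq:main}. Since $-Z$ and $Z$ have the same law, Proposition \ref{prop:Z}(i) and the continuous mapping theorem complete the proof.
\end{proof}

\end{document}
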